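\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Sp}{\mathrm{S}^{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Wind}{\mathrm{Wind}_{N}}
\newcommand{\what}{\widehat{\omega}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{The Average Winding Number of 2-Matrix Models\\ in the Class AIII as a Residue}
\author{Claude}
\date{Autonomous unpublished manuscript}

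\begin{document}
\maketitle

\begin{abstract}
Yahiaoui and Kieburg gave a two-term large-dimension expansion of the average
winding number for a chiral random Hamiltonian built from two Muttalib-Borodin
matrices. We give a short proof. The average is governed by the mean number of
eigenvalues in a disc. A Laplace transform turns this number into a geometric
sum, and both terms of the expansion come from the residue at one double pole.
The remainder is bounded uniformly in the radius of the disc, so zeros of the
parameter functions need no separate asymptotic analysis. The computation also
corrects the sign of the constant term. We include a direct proof of the formula
for the partition function of P\'olya 2-matrix models.
\end{abstract}

\section{Introduction}\label{sec:intro}

Gapped one-dimensional quantum systems with chiral symmetry and no other
symmetry form the class AIII of the Altland-Zirnbauer classification
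\cite{AZ,SRFL}. Their phases are labelled by an integer: the number of times the
determinant of the off-diagonal block of the Bloch Hamiltonian winds around the
origin as the quasi-momentum runs through the Brillouin zone. Disorder makes
this integer random.

A solvable model is obtained by taking the block to be a combination of two
independent random matrices, with coefficients depending on the quasi-momentum.
For Ginibre matrices it was analysed in \cite{BHWGG,HKGG23,HKGG25}, and the
quaternionic analogue is treated in \cite{THGGK}. Yahiaoui and Kieburg
\cite{YK} passed to non-Gaussian matrices and obtained two main results. The
first is a determinantal formula for the partition function of P\'olya
ensembles. The second is an expansion of the average winding number for
Muttalib-Borodin ensembles, up to an error that vanishes as the dimension $N$
grows.

Most of the work in \cite{YK} goes into the expansion, and we know of no other
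proof of it. The winding number density is obtained by differentiating the
partition function, and it involves a sum of $N$ incomplete beta functions. This
sum is split into three ranges. Its central terms are expanded by Laplace's
method beyond the Gaussian order and then added up with the Euler-Maclaurin
formula. A further analysis is needed near the zeros of the coefficients.

We sum first and estimate afterwards. Each incomplete beta function is the
probability that a difference of two independent gamma variables is negative.
The Laplace transforms of these differences form a geometric progression, so
the whole sum is one contour integral of an elementary function. Its residue at
the origin gives both terms of the expansion, and a single estimate covers all
quasi-momenta. The partition function is not used. The constant term comes out
with the sign opposite to the one printed in \cite{YK}, and an exactly solvable
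case confirms the correction.

Several ingredients are borrowed. The passage to the eigenvalues of the ratio of
the two matrices, and the link with their number in a disc, go back to
\cite{BHWGG}. The description of the moduli by gamma variables is in the manner
of Kostlan \cite{Kostlan}. The closest precedent for our contour argument is the
work of Hara and Hino \cite{HH}, who evaluate binomial sums with a fractional
step by summing a geometric series under a contour integral. Reading off a
linear and a constant term from a double pole is also familiar from renewal
theory \cite{Feller}. For the partition function we claim no new method. We
apply the Cauchy-Vandermonde determinant \cite{BF,KG} directly to any number of
ratios, where \cite{YK} quotes a general identity from \cite{KG} and then
computes its kernels.

Section~\ref{sec:main} fixes the model and states the two results,
Theorems~\ref{thm:Z} and~\ref{thm:W}. They are proved in Sections~\ref{sec:Z}
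and~\ref{sec:W}, which are independent of each other, and
Section~\ref{sec:concl} concludes. The only random matrix input is a known
eigenvalue density, which we rederive in Appendix~\ref{app}. No result of
\cite{YK} is used. All references to \cite{YK} are to the arXiv version of
November 2025; we have not compared it with the journal version.

\section{Preliminaries and main results}\label{sec:main}

\subsection{Winding number of an additive 2-matrix model}

Let $K_1,K_2$ be random complex $N\times N$ matrices and let $a,b:\Sp\to\C$. We
write $p=e^{i\theta}$, denote $\partial_\theta$ by a dot, and set
\[
 K(p)=a(p)K_1+b(p)K_2,\qquad
 \nu=\begin{pmatrix}a\\ b\end{pmatrix},\qquad \kappa=\frac ab,\qquad
 \mathrm J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
The winding number and the partition function are
\begin{equation}\label{eq:defs}
 \Wind=\frac1{2\pi}\Im\int_0^{2\pi}\frac{\partial_\theta\det K}{\det K}\,\dd\theta,
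 \qquad
 \mathscr Z^{(N)}_m(\mathbf p,\mathbf q)
 =\E\prod_{j=1}^m\frac{\det K(p_j)}{\det K(q_j)}.
\end{equation}

\begin{assumption}\label{ass}
The functions $a$ and $b$ are continuously differentiable and have no common
zero. Their zeros have finite order: near a zero $\theta_0$ of $f\in\{a,b\}$ we
have $f=(\theta-\theta_0)^n\tilde f$, with an integer $n\ge1$ and a continuously
differentiable $\tilde f$ such that $\tilde f(\theta_0)\ne0$.
\end{assumption}

This covers the analytic functions with isolated zeros considered in \cite{YK},
as well as smooth functions with zeros of finite order. There are finitely many
zeros, and near each of them $\dot f/f=n/(\theta-\theta_0)+O(1)$. The pole term
is real, so the phase velocities
\begin{equation}\label{eq:alpha}
 \alpha=\Im(\dot a/a),\qquad \beta=\Im(\dot b/b)
\end{equation}
are bounded.

\subsection{P\'olya ensembles and their ratios}

Let $K_1$ and $K_2$ be independent samples from the P\'olya ensemble with weight
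$\omega$ \cite{KK16,KK19}. We use only the following properties. The matrix
density is invariant under left and right multiplication by unitary matrices.
The joint probability density function (jpdf) of the eigenvalues is proportional
to
\begin{equation}\label{eq:ev}
 |\Delta(\mathbf z)|^2\prod_{k=1}^N\omega(|z_k|^2),\qquad
 \Delta(\mathbf z)=\det\big(z_k^{\,l-1}\big)_{k,l=1}^N .
\end{equation}
Finally, $t\omega(t)$ is bounded. This last property follows from the standing
condition of \cite{YK} that $e^{-\xi}\omega(e^{-\xi})$ is a P\'olya frequency
function of order two, that is, integrable and log-concave. The
\emph{Muttalib-Borodin ensemble of Laguerre type} has
\begin{equation}\label{eq:MB}
 \omega(t)\propto t^\delta e^{-t^\gamma},\qquad \gamma>0,\quad\delta>-1 .
\end{equation}
A scale parameter in $\omega$ would only multiply $K$ by a constant.

For $1\le k\le N$ define
\[
 \what(t)=\int_0^\infty\omega(t\xi)\,\omega(\xi)\,\xi^N\dd\xi,\qquad
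 M_k=\int_0^\infty t^{k-1}\what(t)\,\dd t,\qquad
 F_k(A)=\frac1{M_k}\int_0^At^{k-1}\what(t)\,\dd t .
\]
Since \eqref{eq:ev} is integrable, $\omega$ has finite moments of orders
$0,\dots,N-1$. The number $M_k$ is the product of those of orders $k-1$ and
$N-k$, so it is finite. Also $\what(t)\le C/t$, because $t\omega(t)$ is bounded.

\begin{proposition}[Kieburg and K\"osters \cite{KK16,KK19}]\label{prop:ratio}
The eigenvalues $z_1,\dots,z_N$ of $-K_1^{-1}K_2$ have the jpdf
\begin{equation}\label{eq:jpdf}
 \frac1{N!}\,|\Delta(\mathbf z)|^2\prod_{k=1}^N\frac{\what(|z_k|^2)}{\pi M_k}.
\end{equation}
\end{proposition}

A proof is recalled in Appendix~\ref{app}. These eigenvalues enter through
\begin{equation}\label{eq:factor}
 \det K(p)=\det K_1\prod_{k=1}^N\big(a(p)-b(p)z_k\big).
\end{equation}
The only integral we need is the following average over the argument of $z$,
which is obtained by expanding $1/(v-z)$ in a geometric series. For $v\ne0$, an
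integer $j\ge0$ and $|z|\ne|v|$,
\begin{equation}\label{eq:angle}
 \frac1{2\pi}\int_0^{2\pi}\frac{\bar z^{\,j}}{v-z}\,\dd(\arg z)
 =\frac{|z|^{2j}}{v^{j+1}}\,\mathbf 1_{|z|<|v|}.
\end{equation}

\subsection{Main results}

Set $\Upsilon_N(u,v)=\sum_{k=1}^NF_k(|v|^2)\,(u/v)^k$ and introduce the
$m\times m$ matrices
\[
 \mathrm Q_{ij}=\frac1{\nu(p_i)^\top\mathrm J\,\nu(q_j)},\qquad
 \widetilde{\mathrm Q}_{ij}=\mathrm Q_{ij}\Big(\frac{b(p_i)}{b(q_j)}\Big)^{N}
 \Big[1+\Big(1-\frac{\kappa(q_j)}{\kappa(p_i)}\Big)
 \Upsilon_N\big(\kappa(p_i),\kappa(q_j)\big)\Big].
\]

\begin{theorem}[{\cite[Theorem 2.8]{YK}}]\label{thm:Z}
For every P\'olya ensemble as above and all $N,m\ge1$,
\[
 \mathscr Z^{(N)}_m(\mathbf p,\mathbf q)=\frac{\det\widetilde{\mathrm Q}}{\det\mathrm Q}
\]
wherever the right-hand side is defined, that is, when the $2m$ values
$\kappa(p_i),\kappa(q_j)$ are finite, non-zero and distinct.
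\end{theorem}

For the second result let
\begin{equation}\label{eq:xy}
 \nu_\gamma=\begin{pmatrix}|a|^{\gamma-1}a\\ |b|^{\gamma-1}b\end{pmatrix},\qquad
 x=\frac{|a|^{2\gamma}}{|a|^{2\gamma}+|b|^{2\gamma}},\qquad y=1-x,\qquad
 \lambda=\frac{2\delta+1-\gamma}2 .
\end{equation}

\begin{theorem}[{\cite[Theorem 2.9]{YK}, with the sign corrected}]\label{thm:W}
Let $\omega$ be the weight \eqref{eq:MB} and let Assumption~\ref{ass} hold. As
$N\to\infty$,
\begin{equation}\label{eq:main}
 \E(\Wind)=\frac N{2\pi i}\oint_{\Sp}\frac{\nu_\gamma^\dagger\nu_\gamma'}{\|\nu_\gamma\|^2}\,\dd p
 +\frac\lambda{2\pi i}\,\mathrm{p.v.}\!\oint_{\Sp}\frac{\kappa'}\kappa\,
 \frac{|a|^{2\gamma}-|b|^{2\gamma}}{|a|^{2\gamma}+|b|^{2\gamma}}\,\dd p+o(1).
\end{equation}
The first integrand may be replaced by $x\,a'/a+y\,b'/b$. The error is
exponentially small if $a$ and $b$ have no zeros. Otherwise it is
$O(N^{-1/(4\gamma n)})$, where $n$ is the largest order of a zero.
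\end{theorem}

In \cite{YK} the second term carries the factor $(\gamma-1-2\delta)/2=-\lambda$.
The next example, which does not rely on Section~\ref{sec:W}, shows that the
statement cannot hold with that sign.

\begin{example}\label{ex:sign}
Take $\gamma=\delta=1$, $a(p)=2p$ and $b(p)=1$, so that $x=4/5$ and $\lambda=1$.
By \eqref{eq:factor}, $\Wind$ is the number of $z_k$ in the disc $|z|<2$. By
\eqref{eq:jpdf}, its mean is $\sum_kF_k(4)$. Here
$\what(t)\propto t(1+t)^{-N-3}$, so the usual relation between the beta and
binomial laws gives $F_k(4)=\Pb(B\ge k+1)$, where $B$ is binomial with
parameters $N+2$ and $4/5$. Hence, exactly,
\[
 \E(\Wind)=\E B-\Pb(B\ge1)-\Pb(B=N+2)
 =\frac{4N}5+\frac35+\frac{1-4^{N+2}}{5^{N+2}} .
\]
This agrees with \eqref{eq:main}, whereas the formula in \cite{YK} gives
$4N/5-3/5+o(1)$.
\end{example}

\begin{remark}
The discrepancy arises in \cite[Section 4.3]{YK}. There the integration variable
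is written as the saddle point \emph{minus} a positive multiple of $\xi$, but
the listed coefficients $C_{1,1}$ and $C_{1,3}$ of the odd powers of $\xi$ are
those for a plus sign. Reversing both gives \eqref{eq:main}.
\end{remark}

\section{Partition function and proof of Theorem~\ref{thm:Z}}\label{sec:Z}

Put $u_i=\kappa(p_i)$, $v_j=\kappa(q_j)$ and $P(t)=\prod_k(t-z_k)$. Consider the
determinant of size $N+m$
\[
 D(\mathbf z)=\det\begin{pmatrix}
 z_k^{\,l-1}&(z_k-v_j)^{-1}\\[2pt] u_i^{\,l-1}&(u_i-v_j)^{-1}
 \end{pmatrix},\qquad 1\le k,l\le N,\quad 1\le i,j\le m .
\]
The function $(P(t)/P(v_j)-1)/(t-v_j)$ is a polynomial in $t$ of degree less
than $N$. Column operations therefore replace $1/(t-v_j)$ by
$P(t)/[P(v_j)(t-v_j)]$, which vanishes at every $t=z_k$. Thus
\begin{equation}\label{eq:CV}
 D(\mathbf z)=\Delta(\mathbf z)\,\det\Big(\frac1{u_i-v_j}\Big)
 \prod_{j=1}^m\frac{P(u_j)}{P(v_j)} .
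\end{equation}
We integrate $D/\Delta$ against \eqref{eq:jpdf}. Every term of
$D\overline\Delta$ is a product of integrable functions of one variable, since
the $M_k$ are finite and $\what$ is bounded near each $|v_j|^2$. As $D$ is
antisymmetric in $\mathbf z$, we may replace $\overline\Delta/N!$ by
$\prod_k\bar z_k^{\,k-1}$ and then integrate row by row. By \eqref{eq:angle} and
the orthogonality of monomials,
\begin{align*}
 \E\,\frac{D}{\Delta}
 &=\det\begin{pmatrix}
 \delta_{kl}&-v_j^{-k}F_k(|v_j|^2)\\[2pt] u_i^{\,l-1}&(u_i-v_j)^{-1}\end{pmatrix}
 =\det\Big(\frac1{u_i-v_j}+\sum_{k=1}^N\frac{u_i^{\,k-1}}{v_j^{\,k}}F_k(|v_j|^2)\Big)\\
 &=\det\Big(\frac{1+(1-v_j/u_i)\Upsilon_N(u_i,v_j)}{u_i-v_j}\Big).
\end{align*}
Finally, $\det K(p)=\det K_1\cdot b(p)^NP(\kappa(p))$ by \eqref{eq:factor}, and
$\nu(p_i)^\top\mathrm J\,\nu(q_j)=b(p_i)b(q_j)(u_i-v_j)$. Taking the expectation
of \eqref{eq:CV} divided by $\Delta$, and moving the factors $b(p_i)$ and
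$b(q_j)$ into the rows and columns, gives the theorem. \qed

\section{Average winding number and proof of Theorem~\ref{thm:W}}\label{sec:W}

From now on $\omega$ is the weight \eqref{eq:MB}, for which
\[
 \what(t)\propto t^\delta\,(1+t^\gamma)^{-(N+1+2\delta)/\gamma}.
\]
Let $G_k$ and $G'_k$, $k\ge1$, be independent gamma variables with shape
$(k+\delta)/\gamma$ and unit scale. For $0<x<1$ and $y=1-x$ define
\begin{equation}\label{eq:Phi}
 \Phi_N(x)=\sum_{k=1}^N\Pb\big(yG_k<xG'_{N+1-k}\big).
\end{equation}

\subsection{Reduction to a counting function}

\begin{lemma}\label{lem:exact}
With $\alpha,\beta$ as in \eqref{eq:alpha} and $x=x(\theta)$ as in \eqref{eq:xy},
\[
 \E(\Wind)=\frac1{2\pi}\int_0^{2\pi}
 \big[\Phi_N(x)\,\alpha+(N-\Phi_N(x))\,\beta\big]\,\dd\theta .
\]
\end{lemma}

\begin{proof}
Integrating out $N-1$ variables in \eqref{eq:jpdf} gives the mean eigenvalue
density
\[
 \rho(z)=\sum_{k=1}^N\frac{|z|^{2k-2}\,\what(|z|^2)}{\pi M_k}.
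\]
The $k$th summand is a probability density. Under it, $w=|z|^{2\gamma}$ has a
density proportional to $w^{(k+\delta)/\gamma-1}(1+w)^{-(N+1+2\delta)/\gamma}$,
which is the law of $G_k/G'_{N+1-k}$. Since $|\kappa|^{2\gamma}=x/y$, formula
\eqref{eq:angle} with $j=0$ gives
\begin{equation}\label{eq:count}
 \int_\C\frac\kappa{\kappa-z}\,\rho(z)\,\dd^2z
 =\int_{|z|<|\kappa|}\rho(z)\,\dd^2z=\Phi_N(x).
\end{equation}
The curve $\kappa(\Sp)$ has zero area, so almost surely it contains no $z_k$ and
$\Wind$ is defined. Away from the zeros of $ab$, \eqref{eq:factor} gives
\begin{equation}\label{eq:logder}
 \frac{\partial_\theta\det K}{\det K}
 =\sum_{k=1}^N\Big(\frac{\dot a}a\,\frac\kappa{\kappa-z_k}
 -\frac{\dot b}b\,\frac{z_k}{\kappa-z_k}\Big).
\end{equation}
By \eqref{eq:count}, the expectation of \eqref{eq:logder} is
$\Phi_N(x)\,\dot a/a+(N-\Phi_N(x))\,\dot b/b$. It remains to justify the
exchange of $\E$ and $\int\dd\theta$ in \eqref{eq:defs}.

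Fix $0<\varepsilon<\min(1,2\delta+2)$. The density $\rho$ is $O(|z|^{2\delta})$
at the origin and $O(|z|^{-2\delta-4})$ at infinity, so
$\rho(z)\le C_N\min(|z|^{\varepsilon-2},|z|^{-\varepsilon-2})$. We use the first
bound for the first term of \eqref{eq:logder} and the second bound for the
second term, and rescale $z$ by $\kappa$. This yields
\[
 \E\Big|\frac{\partial_\theta\det K}{\det K}\Big|
 \le C_N'\Big(\Big|\frac{\dot a}a\Big|\,|\kappa|^{\varepsilon}
 +\Big|\frac{\dot b}b\Big|\,|\kappa|^{-\varepsilon}\Big).
\]
Near a zero of $a$ or $b$ of order $n$, the right-hand side is
$O(|\theta-\theta_0|^{n\varepsilon-1}+|\theta-\theta_0|^{-n\varepsilon})$. For
small $\varepsilon$ it is integrable, and Fubini's theorem applies.
\end{proof}

\subsection{The counting function as a residue}

\begin{lemma}\label{lem:key}
There are constants $C,c>0$, depending only on $\gamma$ and $\delta$, such that
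for all $N\ge1$ and $0<x<1$,
\[
 \big|\Phi_N(x)-Nx-\lambda(x-y)\big|\le C\,e^{-cN\min(x,y)^2}.
\]
\end{lemma}

\begin{proof}
Exchanging $k$ with $N+1-k$ in \eqref{eq:Phi} gives $\Phi_N(x)+\Phi_N(y)=N$. The
function $Nx+\lambda(x-y)$ has the same symmetry, so we may assume
$x\le\frac12\le y$.

\smallskip\noindent\emph{A geometric sum.}
In the strip $|\Re s|<1$ let
\[
 U=(1+ys)^{-1/\gamma},\qquad V=(1-xs)^{-1/\gamma},
\]
where all powers of $U$ and $V$ are defined through the principal logarithms of
$1+ys$ and $1-xs$. The variable $Z_k=yG_k-xG'_{N+1-k}$ satisfies, for
$0<\Re s<1$,
\[
 \int_\R e^{-st}\,\Pb(Z_k<t)\,\dd t=\frac{\E\,e^{-sZ_k}}s
 =\frac{U^{k+\delta}\,V^{N+1-k+\delta}}s .
\]
For fixed $x$ the numerator is $O(|s|^{-(N+1+2\delta)/\gamma})$ at infinity in
the strip, and $N+1+2\delta>0$. Hence the Laplace inversion integral converges
absolutely. Evaluating it at $t=0$ and summing over $k$, we obtain
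\begin{equation}\label{eq:inv}
 \Phi_N(x)=\frac1{2\pi i}\int_{\frac12+i\R}S\,\frac{\dd s}s,\qquad
 S=\sum_{k=1}^NU^{k+\delta}V^{N+1-k+\delta}=g\cdot(V^N-U^N),
\end{equation}
where $g=(UV)^{1+\delta}/(V-U)$. The sum $S$ is holomorphic in the whole strip.

\smallskip\noindent\emph{The residue.}
Using $x+y=1$, we have as $s\to0$
\begin{align*}
 V-U&=\frac s\gamma\Big[1+\frac s\gamma\,\frac{1+\gamma}2\,(x-y)+O(s^2)\Big],\\
 (UV)^{1+\delta}V^N&=1+\frac s\gamma\big[Nx+(1+\delta)(x-y)\big]+O(s^2).
\end{align*}
Therefore
\begin{equation}\label{eq:res}
 \operatorname*{Res}_{s=0}\frac{gV^N}s
 =Nx+\Big(1+\delta-\frac{1+\gamma}2\Big)(x-y)=Nx+\lambda(x-y).
\end{equation}
The expansion of $V-U$ is uniform in $x$. We can thus fix $0<r<\frac12$,
depending only on $\gamma$, such that $|V-U|\ge|s|/(2\gamma)$ for $|s|\le r$.
Then the origin is the only pole of $g$ in this disc, and $|g|\le C$ on its
boundary.

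Let $A_+$ and $A_-$ be the right and left halves of the circle $|s|=r$, and let
$L=\{it:t\in\R,\ |t|\ge r\}$, all oriented upwards. Move the contour in
\eqref{eq:inv} to $L\cup A_+$. On $A_+$ write $S=gV^N-gU^N$, and move the first
of these two terms across the origin to $A_-$. By \eqref{eq:res},
\begin{equation}\label{eq:three}
 \Phi_N(x)-Nx-\lambda(x-y)=\frac1{2\pi i}\Big(
 \int_{A_-}gV^N\,\frac{\dd s}s-\int_{A_+}gU^N\,\frac{\dd s}s
 +\int_LS\,\frac{\dd s}s\Big).
\end{equation}

\smallskip\noindent\emph{The remainder.}
Put $q=(1+x^2r^2)^{-1/(4\gamma)}$, so that $1/C\le q\le e^{-cx^2}$. Since
$x\le\frac12\le y$, for $|s|\ge r$ we have
\[
 |V|\le q^2\quad\text{if }\Re s\le0,\qquad\qquad
 |U|\le\big(1+|s|^2/4\big)^{-1/(2\gamma)}\le q^2\quad\text{if }\Re s\ge0 .
\]
The integrals over $A_-$ and $A_+$ are therefore at most $Cq^N$. On $L$ both
bounds hold, so $|V|\le q$ and $|U|\le q|U|^{1/2}$, and $|U|$ stays below a
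constant less than $1$. All exponents in the sum $S$ are positive, whence
\[
 |S|\le q^{N+1+2\delta}\sum_{k\ge1}|U|^{(k+\delta)/2}
 \le Cq^N|s|^{-(1+\delta)/(2\gamma)}\qquad(s\in L).
\]
As $\delta>-1$, this is integrable against $|\dd s|/|s|$. So \eqref{eq:three} is
at most $Cq^N\le Ce^{-cNx^2}$ in modulus.
\end{proof}

\subsection{Integration over the circle}

Since $\alpha$ and $\beta$ are bounded, Lemmas~\ref{lem:exact} and~\ref{lem:key}
give
\begin{equation}\label{eq:real}
 \E(\Wind)=\frac N{2\pi}\int_0^{2\pi}(x\alpha+y\beta)\,\dd\theta
 +\frac\lambda{2\pi}\int_0^{2\pi}(x-y)(\alpha-\beta)\,\dd\theta
 +O\Big(\int_0^{2\pi}e^{-cN\min(x,y)^2}\dd\theta\Big).
\end{equation}
Away from the zeros of $ab$, $\min(x,y)$ is bounded below. Near a zero of order
$n$ it is comparable to $|\theta-\theta_0|^{2\gamma n}$. This gives the error
bounds stated in the theorem.

To bring \eqref{eq:real} into the form \eqref{eq:main}, put
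$h=\|\nu_\gamma\|^2=|a|^{2\gamma}+|b|^{2\gamma}$. Direct differentiation gives
\begin{align*}
 \nu_\gamma^\dagger\dot\nu_\gamma/h
 &=i(x\alpha+y\beta)+\tfrac12\,\partial_\theta\ln h,\\
 x\,\dot a/a+y\,\dot b/b
 &=i(x\alpha+y\beta)+\tfrac1{2\gamma}\,\partial_\theta\ln h,\\
 (x-y)\,\dot\kappa/\kappa
 &=i(x-y)(\alpha-\beta)-\tfrac1{2\gamma}\,\partial_\theta\ln(xy).
\end{align*}
The function $\ln h$ is periodic and absolutely continuous, so its derivative
integrates to zero. The principal value integral of $\partial_\theta\ln(xy)$
vanishes too. Indeed, at a zero of order $n$ the ratio
$xy/|\theta-\theta_0|^{2\gamma n}$ has a positive two-sided limit, so the
boundary terms at $\theta_0\pm\eta$ cancel as $\eta\to0$. Since
$f'\,\dd p=\dot f\,\dd\theta$ for any $f$, Theorem~\ref{thm:W} follows. \qed

\section{Conclusion}\label{sec:concl}

For Muttalib-Borodin 2-matrix models, the average winding number is an integral
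of the phase velocities of $a$ and $b$, weighted by the mean numbers of
eigenvalues inside and outside a circle. Up to a small remainder, these numbers
are given by the residue \eqref{eq:res}. In particular, the constant term of the
expansion requires only the second-order Taylor coefficients of two power
functions.

The argument uses the Muttalib-Borodin weight through the fact that the shape
parameters of the gamma variables form an arithmetic progression. For a general
P\'olya weight the Laplace transforms need not form a geometric progression, and
the corresponding expansion would need a further idea.

\appendix
\section{Eigenvalues of the ratio}\label{app}

We derive Proposition~\ref{prop:ratio} from two classical changes of variables,
see \cite{Forrester,HKPV}. Below, $T$ runs over the strictly upper triangular
complex matrices, and for a function $f$ on matrices we write
$f^\flat(\mathbf z)=\int f(\operatorname{diag}\mathbf z+T)\,\dd T$.
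\begin{itemize}
\item \emph{Schur decomposition.} If a matrix has a density $f$ invariant under
unitary conjugation, its eigenvalue jpdf is proportional to
$|\Delta(\mathbf z)|^2f^\flat(\mathbf z)$.
\item \emph{QR decomposition.} If $\phi\ge0$ is invariant under left
multiplication by unitary matrices, then $\int\phi(X)\,\dd X$ is a constant
multiple of $\int\phi(R)\prod_jr_j^{2(N-j)+1}\dd R$. Here $R$ runs over the upper
triangular matrices with positive diagonal $\mathbf r=(r_1,\dots,r_N)$.
\end{itemize}
Let $f$ be the density of $K_1$ and of $K_2$. By bi-unitary invariance,
$f^\flat$ depends only on the moduli $|z_j|$, and \eqref{eq:ev} says that
$f^\flat(\mathbf z)\propto\prod_j\omega(|z_j|^2)$. The matrix $Y=-K_1^{-1}K_2$
has the conjugation-invariant density
\[
 \psi(Y)=\int f(X)f(XY)\,|\det X|^{2N}\dd X
 \propto\int f(R)f(RY)\prod_jr_j^{2N+2(N-j)+1}\dd R .
\]
For $Y=\operatorname{diag}\mathbf z+T$, the matrix $RY$ is upper triangular with
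diagonal $(r_jz_j)_j$. Its strictly upper part is an affine function of $T$ with
real Jacobian $\prod_jr_j^{2(N-j)}$. Integrating first over $T$ and then over
the strictly upper part of $R$, we find
\[
 \psi^\flat(\mathbf z)\propto
 \int_{\R_+^N}f^\flat(\mathbf r)\,f^\flat(r_1z_1,\dots,r_Nz_N)
 \prod_jr_j^{2N+1}\dd r_j\propto\prod_j\what(|z_j|^2).
\]
This is \eqref{eq:jpdf} up to a constant, and the orthogonality of monomials
fixes the constant. \qed

\begin{thebibliography}{99}

\bibitem{AZ} A. Altland and M. R. Zirnbauer, Nonstandard symmetry classes in
mesoscopic normal-superconducting hybrid structures, \emph{Phys. Rev. B} 55
(1997), 1142.

\bibitem{BF} E. L. Basor and P. J. Forrester, Formulas for the evaluation of
Toeplitz determinants with rational generating functions, \emph{Math. Nachr.}
170 (1994), 5--18.

\bibitem{BHWGG} P. Braun, N. Hahn, D. Waltner, O. Gat and T. Guhr, Winding
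number statistics of a parametric chiral unitary random matrix ensemble,
\emph{J. Phys. A} 55 (2022), 224011.

\bibitem{Feller} W. Feller, \emph{An Introduction to Probability Theory and Its
Applications}, Vol.~II, 2nd ed., Wiley, 1971.

\bibitem{Forrester} P. J. Forrester, \emph{Log-Gases and Random Matrices},
Princeton University Press, 2010.

\bibitem{HKGG23} N. Hahn, M. Kieburg, O. Gat and T. Guhr, Winding number
statistics for chiral random matrices: averaging ratios of determinants with
parametric dependence, \emph{J. Math. Phys.} 64 (2023), 021901.

\bibitem{HKGG25} N. Hahn, M. Kieburg, O. Gat and T. Guhr, Winding number
statistics for chiral random matrices: universal correlations and statistical
moments in the unitary case, \emph{J. Math. Phys.} 66 (2025), 101902.

\bibitem{HH} K. Hara and M. Hino, Fractional order Taylor's series and the
neo-classical inequality, \emph{Bull. London Math. Soc.} 42 (2010), 467--477.

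\bibitem{HKPV} J. B. Hough, M. Krishnapur, Y. Peres and B. Vir\'ag, \emph{Zeros
of Gaussian Analytic Functions and Determinantal Point Processes}, American
Mathematical Society, 2009.

\bibitem{KG} M. Kieburg and T. Guhr, Derivation of determinantal structures for
random matrix ensembles in a new way, \emph{J. Phys. A} 43 (2010), 075201.

\bibitem{KK16} M. Kieburg and H. K\"osters, Exact relation between singular
value and eigenvalue statistics, \emph{Random Matrices Theory Appl.} 5 (2016),
1650015.

\bibitem{KK19} M. Kieburg and H. K\"osters, Products of random matrices from
polynomial ensembles, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 55
(2019), 98--126.

\bibitem{Kostlan} E. Kostlan, On the spectra of Gaussian matrices, \emph{Linear
Algebra Appl.} 162--164 (1992), 385--388.

\bibitem{SRFL} A. P. Schnyder, S. Ryu, A. Furusaki and A. W. W. Ludwig,
Classification of topological insulators and superconductors in three spatial
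dimensions, \emph{Phys. Rev. B} 78 (2008), 195125.

\bibitem{THGGK} P. Toschka, L. Haas, T. Guhr, O. Gat and M. Kieburg, Winding
number statistics of a parametric chiral symplectic random matrix ensemble,
arXiv:2609.29088 (2026).

\bibitem{YK} M. Yahiaoui and M. Kieburg, Average winding number for
determinantal curves associated with 2-matrix models in the class AIII,
arXiv:2511.06669 (2025); \emph{J. Stat. Phys.} 193 (2026), 115.

\end{thebibliography}
\end{document}
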